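\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\FF}{\mathcal F}
\newcommand{\eps}{\varepsilon}

\title[P\'olya-Szeg\H{o} inequalities for couples of functions]
{P\'olya-Szeg\H{o} type inequalities for couples of functions:
an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brock, Chiacchio, Ferone and Mercaldo deduced from the Riesz rearrangement
inequality that Steiner symmetrization does not increase
$\int\nabla u\cdot\nabla w$, provided that $u$ and $w$ give equality in the
Hardy-Littlewood inequality. We give a short, self-contained proof which does
without the Riesz inequality. It compares each function with its maximum over
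small balls.
\end{abstract}

\maketitle

\section{Introduction}

According to the P\'olya-Szeg\H{o} principle, a nonnegative function
$u\in W^{1,2}(\RR^N)$ and its Steiner rearrangement $u^\#$ satisfy
\begin{equation}\label{PS}
\int_{\RR^N}|\nabla u|^2\,dz\ge\int_{\RR^N}|\nabla u^\#|^2\,dz\,.
\end{equation}
Many sharp bounds for eigenvalues, capacities and solutions of elliptic
equations come from this inequality and its variants (see, for example,
\cite{Bae}, \cite{LL}, \cite{Ta} and the references therein).

Brock, Chiacchio, Ferone and Mercaldo \cite{BCFM} extended \eqref{PS} to the
couples of functions which give equality in the {\it Hardy-Littlewood
inequality}
\begin{equation}\label{HL}
\int_{\RR^N}uw\,dz\le\int_{\RR^N}u^\#w^\#\,dz\,.
\end{equation}
The purpose of this paper is to simplify the proof of their main result,
\cite[Theorem 1.1]{BCFM}. To state it, we write
$z=(x,y)\in\RR^n\times\RR^m=\RR^N$ and symmetrize with respect to $x$.

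\begin{theorem}\label{main}
Let $u,w:\RR^N\to[0,\infty)$ be compactly supported Lipschitz functions such
that
\begin{equation}\label{HL=}
\int_{\RR^N}uw\,dz=\int_{\RR^N}u^\#w^\#\,dz\,.
\end{equation}
Then
\begin{align}
\int_{\RR^N}\nabla_xu\cdot\nabla_xw\,dz
&\ge\int_{\RR^N}\nabla_xu^\#\cdot\nabla_xw^\#\,dz\,,\label{PSx}\\
\int_{\RR^N}u_{y_i}w_{y_i}\,dz
&\ge\int_{\RR^N}u^\#_{y_i}w^\#_{y_i}\,dz\,,\qquad i=1,\dots,m\,,\label{PSy}
\end{align}
and consequently
\begin{equation}\label{PSg}
\int_{\RR^N}\nabla u\cdot\nabla w\,dz
\ge\int_{\RR^N}\nabla u^\#\cdot\nabla w^\#\,dz\,.
\end{equation}
\end{theorem}

\noindent In \cite{BCFM} the two sides of \eqref{PSx} and \eqref{PSy} are
integrated over $\Omega$ and $\Omega^\#$, where $u$ and $w$ vanish outside the
open set $\Omega$. The integrals are the same. Indeed, $u^\#$ and $w^\#$ vanish
outside the symmetrized set $\Omega^\#$, and a nonnegative function has zero
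gradient at every zero where it is differentiable.

The only earlier proof of Theorem \ref{main} known to us is the one in
\cite{BCFM}. Like Lieb's proof of the classical principle (see
\cite[Lemma 7.17]{LL}), it averages difference quotients against a radial
kernel. It takes three facts from the literature: inequality \eqref{HL}, the
Lipschitz continuity of $u^\#$ and $w^\#$, and the {\it Riesz inequality} in
$\RR^n$. The last one is by far the deepest. Its usual proofs, even for a
symmetric decreasing kernel, require a compactness argument together with
polarizations or repeated lower dimensional symmetrizations (see \cite{Bae},
\cite{BLL}, \cite{LL}).

We remove the Riesz inequality, and with it the kernel and the computation of
its moments, by taking {\it maxima} over small balls instead of averages. The
point is that, under \eqref{HL=}, the functions $u(\cdot,y)$ and $w(\cdot,y)$
have a common maximum point in every closed ball. Hence their maxima again
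give equality in \eqref{HL}, and the easy argument which proves \eqref{PSy} in
\cite{BCFM} becomes available for \eqref{PSx} too. The only geometric fact we
need is that, among sets of given measure, balls have the smallest
$\eps$-neighbourhoods. This is the same fact that gives the Lipschitz
continuity of $u^\#$. We prove it below, as we do \eqref{HL} and its equality
case, so that nothing is assumed beyond Lebesgue integration and Rademacher's
theorem.

The separate ingredients are known. The behaviour of neighbourhoods under
symmetrization is the {\it smoothing property} of Sarvas \cite{Sa}, and its
relation to moduli of continuity is studied in \cite{BS} and \cite{BGGK}. Its
consequences for sup- and inf-convolutions are found in \cite{Me} and
\cite{DMR}. Bobkov and Houdr\'e \cite{BH} use suprema over small balls to pass
from isoperimetric to Sobolev type inequalities. The work closest to ours,
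after \cite{BCFM}, is that of Bianchi, Gardner, Gronchi and Kiderlen
\cite{BGGK}. They derive P\'olya-Szeg\H{o} inequalities for a single function
from the smoothing property, by way of Minkowski contents of subgraphs. Our
contribution is to combine the maxima with the equality case of \eqref{HL}.

Section \ref{sec:prel} contains the classical facts, and Theorem \ref{main} is
proved in Section \ref{sec:steiner}. Section \ref{sec:schwarz} comments on
Schwarz and convex symmetrization.

\section{Notation and preliminary results}\label{sec:prel}

We write $|E|$ for the Lebesgue measure of $E\subset\RR^n$, and $B_r$ for the
open ball of $\RR^n$ with center $0$ and radius $r$, with $B_0=\emptyset$. If
$|E|<\infty$, then $E^\star$ is the ball $B_r$ with $|B_r|=|E|$.

Let $\FF$ be the class of nonnegative, compactly supported Lipschitz functions
on $\RR^N$. For $t\ge0$ and $y\in\RR^m$ we put
$$
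E_f(t,y)=\{x\in\RR^n: f(x,y)>t\}\,.
$$
If $f\in\FF$, these sets are bounded and open, and the {\sl Steiner
rearrangement} $f^\#$ is the nonnegative function determined by
$$
E_{f^\#}(t,y)=E_f(t,y)^\star\,,\qquad t\ge0\,,\ y\in\RR^m\,.
$$
For $\eps\ge0$ we define
$$
M_\eps f(x,y)=\sup_{|h|\le\eps}f(x+h,y)\,.
$$
Let $f\in\FF$ have Lipschitz constant $L$. Then $M_\eps f$, being a supremum of
translates of $f$, also belongs to $\FF$. Moreover,
\begin{equation}\label{slope}
0\le\frac{M_\eps f-f}{\eps}\le L\,,\qquad
\lim_{\eps\to0^+}\frac{M_\eps f-f}{\eps}=|\nabla_xf|\quad\text{a.e.}
\end{equation}
Indeed, $f(x+h,y)-f(x,y)=\nabla_xf(x,y)\cdot h+o(|h|)$ for a.e.\ $(x,y)$, by
Rademacher's theorem.

The three lemmas below are classical. The first is the Brunn-Minkowski
inequality, with the proof of Hadwiger and Ohmann \cite{HO}.

\begin{lemma}\label{BM}
If $E,F\subset\RR^n$ are nonempty bounded open sets, then
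$$|E+F|^{1/n}\ge|E|^{1/n}+|F|^{1/n}\,.$$
\end{lemma}

\begin{proof}
By approximation from inside, we may assume that each set is a finite union of
disjoint open boxes with edges parallel to the axes. We use induction on the
total number of boxes. If $E$ and $F$ are single boxes, with edges $a_j$ and
$b_j$, the arithmetic-geometric mean inequality gives
$$
\frac{|E|^{1/n}+|F|^{1/n}}{|E+F|^{1/n}}
=\prod_{j=1}^n\Big(\frac{a_j}{a_j+b_j}\Big)^{1/n}
+\prod_{j=1}^n\Big(\frac{b_j}{a_j+b_j}\Big)^{1/n}\le1\,.
$$
Otherwise $E$, say, has at least two boxes. Translate $E$ so that a hyperplane
$\{x_j=0\}$ separates two of them. It cuts $E$ into parts $E_\pm$ of measure
$\theta_\pm|E|$, with $\theta_\pm>0$ and $\theta_++\theta_-=1$. Translate $F$ so
that it is cut into parts $F_\pm$ of measure $\theta_\pm|F|$. Each couple
$(E_\pm,F_\pm)$ has fewer boxes than $(E,F)$, and the two sums $E_\pm+F_\pm$ lie
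on opposite sides of the hyperplane. Hence
\[
|E+F|\ge\sum_\pm|E_\pm+F_\pm|
\ge\sum_\pm\theta_\pm\big(|E|^{1/n}+|F|^{1/n}\big)^n\,.\qedhere
\]
\end{proof}

\begin{lemma}\label{smooth}
If $f\in\FF$, then $M_\eps(f^\#)\le(M_\eps f)^\#$ for all $\eps\ge0$, and
$f^\#\in\FF$.
\end{lemma}

\begin{proof}
Let $E=E_f(t,y)$. The corresponding level sets of $M_\eps(f^\#)$ and
$(M_\eps f)^\#$ are $E^\star+\overline{B_\eps}$ and
$(E+\overline{B_\eps})^\star$, where we may assume $\eps>0$ and
$E^\star=B_r\ne\emptyset$. The first set is $B_{r+\eps}$, and the second
contains $B_{r+\eps}$ by Lemma \ref{BM}. This proves the inequality.

Now fix $z=(x,y)$ and $z'=(x',y')$, and put $\eps=|x-x'|$ and $c=L|z-z'|$. Then
$M_\eps f(\cdot,y')\le f(\cdot,y)+c$, that is,
$E_{M_\eps f}(t+c,y')\subset E_f(t,y)$ for all $t\ge0$. Symmetrization preserves
these inclusions, so that
$$
f^\#(z')\le M_\eps(f^\#)(x,y')\le(M_\eps f)^\#(x,y')\le f^\#(z)+c\,.
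$$
Thus $f^\#$ is Lipschitz, and its support is clearly bounded.
\end{proof}

We call $f$ and $g$ {\sl similarly ordered} if
$$
\big(f(x,y)-f(x',y)\big)\big(g(x,y)-g(x',y)\big)\ge0
\qquad\text{for all }x,x',y\,.
$$
For the next lemma in the case of measurable functions, see \cite{ALT},
\cite{CF}.

\begin{lemma}\label{HLlemma}
If $f,g\in\FF$, then $\int_{\RR^N}fg\,dz\le\int_{\RR^N}f^\#g^\#\,dz$, with
equality if and only if $f$ and $g$ are similarly ordered.
\end{lemma}

\begin{proof}
Let $E=E_f(s,y)$ and $F=E_g(t,y)$. By Fubini's theorem, $\int fg\,dz$ is the
integral of $|E\cap F|$ with respect to $(s,t,y)$, and $\int f^\#g^\#\,dz$ is
that of $|E^\star\cap F^\star|=\min\{|E|,|F|\}$. Therefore
$$
\int_{\RR^N}(f^\#g^\#-fg)\,dz
=\int_{\RR^m}\!\int_0^\infty\!\!\int_0^\infty
\min\{|E\setminus F|,|F\setminus E|\}\,ds\,dt\,dy\ge0\,.
$$
If $f$ and $g$ are similarly ordered, one of the sets $E\setminus F$,
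$F\setminus E$ is always empty. If they are not, there are $x,x',y,s,t$ with
$$
f(x',y)<s<f(x,y)\,,\qquad g(x,y)<t<g(x',y)\,.
$$
These inequalities persist in a neighbourhood of $(x,x',y,s,t)$, so the
integrand on the right is positive on a nonempty open set.
\end{proof}

\section{P\'olya-Szeg\H{o} type inequalities for Steiner symmetrization}
\label{sec:steiner}

In this section all integrals are taken over $\RR^N$.

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{HL=} and Lemma \ref{HLlemma}, $u$ and $w$ are similarly ordered. If
$U,W\in\FF$ are also similarly ordered, then
\begin{equation}\label{key}
\int(U-u)(W-w)\,dz\ge\int(U^\#-u^\#)(W^\#-w^\#)\,dz\,.
\end{equation}
Indeed, by the same lemma, symmetrization leaves $\int UW$ and $\int uw$
unchanged and does not decrease $\int Uw$ and $\int uW$. We make two choices of
$U$ and $W$.

To prove \eqref{PSx}, take $U=M_\eps u$ and $W=M_\eps w$. Given $(x,y)$, let
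$\xi$ maximize $(u+w)(\cdot,y)$ on $x+\overline{B_\eps}$. Then $\xi$ maximizes
both $u(\cdot,y)$ and $w(\cdot,y)$ on this ball: if one of them were larger at
another point, the other would be no smaller there, and the sum would be
larger. Thus $U(x,y)=u(\xi,y)$ and $W(x,y)=w(\xi,y)$. It follows that $U$ and
$W$ are similarly ordered, and that
\begin{equation}\label{add}
M_\eps(u+w)=M_\eps u+M_\eps w\,.
\end{equation}
By Lemma \ref{smooth} we have $U^\#-u^\#\ge M_\eps(u^\#)-u^\#\ge0$, and
likewise for $w$. So \eqref{key} gives
$$
\int(M_\eps u-u)(M_\eps w-w)\,dz
\ge\int\big(M_\eps(u^\#)-u^\#\big)\big(M_\eps(w^\#)-w^\#\big)\,dz\,.
$$
Divide by $\eps^2$ and let $\eps\to0^+$. The functions $u,w,u^\#,w^\#$ belong
to $\FF$, and for $\eps\le1$ the integrands vanish outside a fixed bounded set.
Hence \eqref{slope} and dominated convergence yield
\begin{equation}\label{norms}
\int|\nabla_xu|\,|\nabla_xw|\,dz\ge\int|\nabla_xu^\#|\,|\nabla_xw^\#|\,dz\,.
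\end{equation}
By \eqref{add} and \eqref{slope},
$|\nabla_xu+\nabla_xw|=|\nabla_xu|+|\nabla_xw|$ a.e. On squaring, we see that
the left integrand in \eqref{norms} equals $\nabla_xu\cdot\nabla_xw$. The right
one is at least $\nabla_xu^\#\cdot\nabla_xw^\#$, and \eqref{PSx} follows.

To prove \eqref{PSy} we take, as in \cite{BCFM}, $U(x,y)=u(x,y+\eps e_i)$ and
$W(x,y)=w(x,y+\eps e_i)$, where $e_i$ is the $i$-th coordinate vector of
$\RR^m$. These functions are similarly ordered, and $U^\#$, $W^\#$ are the same
translates of $u^\#$, $w^\#$. Dividing \eqref{key} by $\eps^2$ and letting
$\eps\to0^+$, we get \eqref{PSy} by dominated convergence.

Adding \eqref{PSx} and the $m$ inequalities \eqref{PSy} gives \eqref{PSg}.
\end{proof}

\section{Schwarz and convex symmetrization}\label{sec:schwarz}

The variable $y$ may be absent throughout. In this case $u^\#$ is the Schwarz
rearrangement $u^\star$, and the proof shows that
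$$
\int_{\RR^n}\nabla u\cdot\nabla w\,dx
\ge\int_{\RR^n}|\nabla u^\star|\,|\nabla w^\star|\,dx
$$
for all $u,w\in\FF$ satisfying \eqref{HL=} (compare \cite[Theorem 4.1]{BCFM}).

The argument also applies to convex symmetrization (see \cite{AFTL},
\cite{VS}). Let $K\subset\RR^n$ be the open unit ball of a norm $\|\cdot\|$, and
let $H(p)=\sup_{h\in K}p\cdot h$. Define $f^\#$ and $M_\eps f$ with $rK$ in place
of $B_r$ and $\|h\|$ in place of $|h|$, and measure distances in $\RR^N$ by
$(\|x\|^2+|y|^2)^{1/2}$. The proofs of Lemmas \ref{smooth} and \ref{HLlemma}
are unchanged, while the limit in \eqref{slope} becomes $H(\nabla_xf)$. Under
\eqref{HL=} we therefore obtain \eqref{PSy} and, in place of \eqref{norms},
$$
\int_{\RR^N}H(\nabla_xu)\,H(\nabla_xw)\,dz
\ge\int_{\RR^N}H(\nabla_xu^\#)\,H(\nabla_xw^\#)\,dz\,.
$$
For these symmetrizations the Riesz inequality fails in general, as Van
Schaftingen showed in \cite{VS}.

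\end{document}
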